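# THRESHOLD OF CHIRAL ORDER FOR MODULATED XY SPINS IN TWO DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The row model, an XY antiferromagnet on the triangular lattice with horizontal couplings $\eta$, has spiral ground states for $\eta>1/2$. We study it rigorously, vortices included, in the regime $\eta-1/2=O(T)$, $T\to0$. Through order $T^2$ the free energy is the minimum of an explicit quartic function of the pitch. We prove chiral long-range order for $\eta\ge1/2+T/4+o(T)$, with pitch $Q_0^2\simeq16(\eta-1/2)-4T$. For $\eta\le1/2+T/4$ the local pitch is $o(\sqrt T)$ outside rare islands. This second region contains the low-temperature end of a proposed smectic-like phase, which therefore cannot consist of spiral stripes with pitch of order $\sqrt T$. The proof rests on a Peierls estimate that needs reflection positivity in one direction only.

PACS Number 75.10.Hk

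## I. Introduction

Competing interactions can wind planar spins into a left- or right-handed spiral. In two dimensions the handedness, or chirality, may order at positive temperature although the spins cannot. Deciding when it does is hardest near a commensurate–incommensurate ((C)–(IC)) transition, where chiral domain walls are light and coupled to soft spin waves.

In the row model this transition lies at $\eta=1/2$ when $T=0$. Simulations found that it moves to larger $\eta$ on heating [1]. Gabay, Benakli and Saslow [2] examined the wedge between this line and $\eta=1/2$ with Monte Carlo and variational methods. They concluded that, down to $T=0$, it holds a smectic-like phase of alternating spiral stripes with no horizontal rigidity.

Work on the related square-lattice helimagnet [3–7] favors a collinear phase in the wedge. The most detailed treatments are the renormalization-group study of Schenck, Pokrovsky and Nattermann [5] and the diagrammatic study of Dimitrova [6], which includes an asymptotic formula for the chiral line. Both approximate a continuum theory and treat vortices separately. Sorokin's simulations support their picture [7]. The rigorous results we know of concern $T=0$ [8].

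The present paper treats the lattice model at $T>0$ without approximation. Set $J=1$, $\beta=1/T$ and $\delta=\eta-1/2$. Label sites by $(x,y)\in\mathbb Z^2$ with $x+y$ even, and upward triangles by $z=(x,y)$ with $x+y$ odd. Triangle $z$ has base angles $\theta_\pm=\theta(x\pm1,y)$ and apex angle $\theta_0=\theta(x,y+1)$. Reversing the spins on alternate rows and adding a chiral field $h$ gives

$$\mathcal H=\sum_z\big[\eta\cos(\theta_+-\theta_-)-\cos(\theta_0-\theta_+)-\cos(\theta_0-\theta_-)-h\sin(\theta_+-\theta_-)\big].\tag{1}$$

Let $n$ be the even integer nearest to $T^{-1/600}$, and put

$$\rho=n^{200},\qquad \ell=n^{306},\qquad M=n^{347}.$$

These exponents are not optimized. A *segment* $B$ is a run of $\rho$ consecutive triangles in a row. Its *pitch* $Q_B$ is the mean over $B$ of $\theta_+-\theta_-$, taken in $(-\pi,\pi]$. The *cell* $(j,k)$ consists of the triangles with $j\ell\le x\le(j+2)\ell$ and $kM\le y\le(k+1)M$, so adjacent cells share segments. Let

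$$Q_0=\sqrt{\max(16\delta-4T,\,0)}.$$

A cell is *regular* if, for one sign $\kappa$, all its segments obey $|Q_B-\kappa Q_0|\le2\sqrt T/n$.

**Theorem.** *For each $K$ there is $T_0>0$ such that the following holds for $T<T_0$ and $|\delta|\le KT$.*

*(a) For $|h|\le KT^{3/2}$, the free energy per site is*

$$\eta-2-\frac T2\ln(\pi T)-\delta T+\min_Q\Big[\frac12\Big(\frac T4-\delta\Big)Q^2+\frac{Q^4}{64}-hQ\Big]+O(T^{15/7}).\tag{2}$$

*(b) Let $h=0$, and let $\delta\le T/4$ or $\delta\ge T/4+T/n^2$. With any boundary conditions, the mean fraction of irregular cells is at most $T^{1/8}$ in the thermodynamic limit. There is also an infinite-volume Gibbs state $\mu$, invariant under $\theta\to-\theta$, such that for every finite set $\Gamma$ of cells*

$$\mu(\text{all cells of }\Gamma\text{ are irregular})\le\exp(-T^{-1/14}|\Gamma|).\tag{3}$$

*(c) If $h=0$ and $\delta\ge T/4+T/n^2$, chiral symmetry is spontaneously broken. There are two Gibbs states with $|\langle Q_B\rangle_\pm\mp Q_0|\le3\sqrt T/n<Q_0$ for every segment $B$.*

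Section II rewrites the model as a weakly perturbed Gaussian growth process, in the spirit of disorder-line solutions [9]. Section III derives Eq. (2) by splitting the field into a Gaussian part and a slow remainder, as in Ref. [10]. Section IV proves Eq. (3). The passage from a Landau function to contours follows the strategy used for Kac models [11]. The main new step replaces reflection positivity along $x$, which is unavailable, by a gradual exchange of the spin field with an auxiliary Gaussian field.

## II. Directed representation

Constants $C,c>0$ depend only on $K$, and $T$ is small. A quantity is *negligible* if, per site, it is smaller than every power of $T$. We drop boundary terms that vanish per unit area or height in the limit considered. We shall use

$$T\simeq n^{-600},\quad TM\ell\simeq n^{53},\quad M\sqrt T\simeq n^{47},\quad M/\ell=n^{41},\quad M/\rho^2=n^{-53}.$$

### A. Row-by-row variables

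Define $s\in(-\pi/2,\pi/2]$ and $d\in(-\pi,\pi]$ by $\theta_+=\theta_-+2s$ and $\theta_0=\theta_-+s+d$, modulo $2\pi$. Put

$$(\varphi,\sigma,\xi)=(\theta,s,d)/\sqrt T,\qquad \tau=\delta/T,\qquad \zeta=2hT^{-3/2}.$$

Apart from the constant $\beta(\eta-2)$, a triangle contributes to $\beta\mathcal H$ the action

$$S=2\beta\cos s\,(1-\cos d)+\beta(1-\cos s)^2-2\tau\sin^2s-\beta h\sin2s.\tag{4}$$

Write $S=\xi^2+e$. Taylor's formula gives

$$|e-TV(\sigma,\xi)|\le CT^2(1+\sigma^2+\xi^2)^3,\qquad V=\frac{\sigma^4}4-2\tau\sigma^2-\frac{\sigma^2\xi^2}2-\frac{\xi^4}{12}-\zeta\sigma.\tag{5}$$

For a real-valued $\varphi$, Eqs. (4) and (5) also hold with the linear expressions $\sigma=(\varphi_+-\varphi_-)/2$ and $\xi=\varphi_0-(\varphi_++\varphi_-)/2$.

The increments along the slanted sides of a triangle, its *outputs*, are $\sigma\pm\xi$. They serve as *inputs* for the next row:

$$\sigma(x,y+1)=\tfrac12\big[(\sigma-\xi)(x-1,y)+(\sigma+\xi)(x+1,y)\big]\pmod{\pi/\sqrt T}.\tag{6}$$

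Call a triangle *large* if $|s|+|d|>b$, where $b$ is a small constant fixed below. Equation (6) holds without the modulus unless an input comes from a large triangle. This is where vortices enter.

We use strips with *rigid walls*: $\varphi$ is constant along each of two columns of even $x$, and we keep the triangles strictly between them. Next to a wall, the missing input in Eq. (6) is the otherwise unused output from two rows below. Every output thus serves exactly once as an input.

### B. The Gaussian reference field

Let $g$ be independent centered Gaussians of variance $1/2$, one per triangle. Let $\omega$ solve Eq. (6), without the modulus, with $(\omega,g)$ in place of $(\sigma,\xi)$. Start from a row of further independent Gaussians of variance $1/2$.

The outputs $\omega\pm g$ are then independent unit Gaussians. By induction, the variables $\omega,g$ of any one row are independent with variance $1/2$. Hence

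$$\Phi(m):=\langle V(m+\omega,g)\rangle=\frac{m^4}4+\Big(\frac12-2\tau\Big)m^2-\tau-\zeta m.\tag{7}$$

Put $\Psi=\Phi-\Phi_{\min}$. For $h=0$ the minima are at $\pm m_0$, where $m_0=Q_0/(2\sqrt T)$, and

$$\Psi(m)\ge(|m|-m_0)^4/4.\tag{8}$$

In a strip of width $w$, the mean of the $w$ bond increments across the strip is conserved. Subtracting it yields a centered Gaussian field $\varphi^0$ that vanishes on both walls. Its variance is at most the distance to the nearer wall. On each triangle, $\sigma^0$ and $\xi^0$ are independent, with variances $1/2-1/w$ and $1/2$. For bounded $m$, the field $mx+\varphi^0$ therefore has

$$\langle e\rangle=T\Phi(m)+O(T/w+T^2).\tag{9}$$

Write $[\,\cdot\,]_B$ for a segment average, $\mu_{ij}=\langle\omega^ig^j\rangle$ and $\Lambda=\ln\beta$. A cell is *typical* if $|\omega|,|g|\le\Lambda$ throughout it and

$$|[\omega^ig^j]_B-\mu_{ij}|\le n^{-90}\qquad(i+j\le4)$$

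on all its segments. These centered averages are $O(\rho^{-1/2})=O(n^{-100})$ in every $L^p$. Atypical cells thus have negligible probability.

### C. An entropy inequality

Let $\mathrm{Ent}$ denote differential entropy. The Gibbs variational principle says that $\ln Z\ge\mathrm{Ent}(\varphi)-\langle\sum S\rangle$ for every random field, with equality for the Gibbs measure.

Talagrand's inequality [12], for variance $1/2$, says that any random vector $\xi$ can be coupled to $g$ so that $\langle\sum(\xi-g)^2\rangle$ is at most the relative entropy of $\xi$ with respect to $g$. Given the walls and the first row, the map $\varphi\mapsto\xi$ is triangular with unit Jacobian. So any random field on the strip has a coupling with

$$\mathrm{Ent}(\varphi)\le\sum\big\langle\xi^2-v^2+\tfrac12\ln\pi\big\rangle,\qquad v=\xi-g.\tag{10}$$

For $\varphi^0$, equality holds with $v=0$. Given the coupling, we construct $\omega$ from $g$ and set $u=\sigma-\omega$.

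## III. Analysis of the row model near the (C)–(IC) transition

The *excess* of a set $A$ of triangles is

$$\mathcal E(A)=\sum_A\big(v^2+|\nabla u|^2+T\Psi(u)+\beta\mathbf 1_{\rm large}\big).$$

Here $|\nabla u|^2$ collects the squared differences between triangles of $A$ separated by $(\pm1,1)$ or $(2,0)$.

### A. Lower bound on the free energy

**Lemma 1.** *Consider a random spin field on a strip of $N$ triangles with rigid walls, coupled to $(\omega,g)$. Let $A$ be a vertical band of cells, and suppose that large triangles outside $A$ have negligible probability. Then*

$$\sum_A\langle e-T\Phi_{\min}\rangle+\sum_{\rm strip}\langle v^2\rangle\ge c\langle\mathcal E(A)\rangle-CTn^{-87}N.\tag{11}$$

*Proof.* *(i) Gradients.* Let $p,p'$ be the two inputs of a triangle for the pair $(u,v)$, and put $v^*=(p'-p)/2$. Equation (6) gives $u=(p+p')/2+\nu$. Here $|\nu|\le C\sqrt\beta$, and $\nu=0$ unless an input comes from a large triangle.

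Half the sum of the squared inputs is $(u-\nu)^2+v^{*2}$. For the outputs it is $u^2+v^2$. Since each output is used once,

$$\sum v^{*2}=\sum\big[v^2+\nu(2u-\nu)\big].$$

Also $u(x,y+1)-u(x\pm1,y)=\pm[v(x\pm1,y)-v^*]+\nu$, and a horizontal difference is a combination of two such terms. Using $|u|\le C\sqrt\beta+|\omega|$, we obtain, up to a negligible error,

$$\sum_{\rm strip}\langle|\nabla u|^2\rangle\le C\sum_{\rm strip}\langle v^2+\beta\mathbf 1_{\rm large}\rangle.\tag{12}$$

*(ii) One triangle.* Let $\hat u$ be $u$ clipped to $[-n,n]$, and put $W=Tu^4\mathbf 1_{|u|>2n}$. We claim that, if $|\omega|,|g|\le\Lambda$,

$$v^2+e\ge TV(\hat u+\omega,g)+c\,(v^2+W+\beta\mathbf 1_{\rm large})-CT^2n^7.\tag{13}$$

For a large triangle, Eq. (4) gives $v^2+e=S-2g\xi+g^2\ge c\beta$. This suffices, because $v^2,W\le C\beta$ and $|V(\hat u+\omega,g)|\le Cn^4$.

For any other triangle, $Tu^2,Tv^2\le3b^2$, and

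$$|V(\sigma,\xi)-V(\sigma,g)|\le C|v|(|v|+\Lambda)(u^2+v^2+\Lambda^2).$$

By Young's inequality, $T$ times this bound is at most $Cb^2(v^2+W)+T^2n^7$. The same holds for the remainder in Eq. (5). Finally,

$$TV(u+\omega,g)\ge TV(\hat u+\omega,g)+W/5,$$

since the quartic term dominates for $|u|\ge n$. Fixing $b$ small proves Eq. (13).

*(iii) Averaging.* Expand

$$V(\hat u+\omega,g)=\Phi(\hat u)+\sum_{i\le3}\hat u^iP_i(\omega,g),$$

where the $P_i$ are centered polynomials of degree at most four. On a segment, $\hat u^i$ oscillates by at most $3n^2\sum_B|\nabla u|$. In a typical cell, therefore,

$$T\Big|\sum_B\sum_i\hat u^iP_i\Big|\le CT\rho n^{-87}+CT\rho n^2\Lambda^4\sum_B|\nabla u|\le CT\rho n^{-87}+\frac1n\sum_B|\nabla u|^2.$$

Divide the rows of $A$ into segments and sum Eq. (13). Leftover triangles cost $O(Tn^4\rho/\ell)$ per site, which is within the stated error. Atypical cells are negligible, because every term is bounded by a polynomial in $\beta,\omega,g$.

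Now $T\Psi(u)\le CT\Psi(\hat u)+CW$. By Eq. (12), a fraction of the terms $v^2$ and $\beta\mathbf 1_{\rm large}$ absorbs $n^{-1}\sum|\nabla u|^2$ and supplies the gradient part of $\mathcal E$. ∎

### B. Cells of small excess

Here $h=0$, and $m_0=0$ or $m_0\ge2/n$, as in part (b). Call a cell *calm* if there are a sign $\kappa$ and an integer $a\in[0,2\pi/\sqrt T]$ such that, on the triangles below its top row:

1. $|\sigma|,|\xi|\le n^{1/2}$.
2. At every vertex, $\varphi$ is within $n^{293}$ of $\kappa m_0x+a$, modulo $2\pi/\sqrt T$.
3. For $i+j\le4$, the mean over segments of $|[(\sigma-\kappa m_0)^i\xi^j]_B-\mu_{ij}|$ is at most $n^{-11}$.

Calmness and regularity of the cell $(j,k)$ depend only on the spins in rows $kM,\dots,(k+1)M$.

**Lemma 2.** *A typical cell with excess $E\le n^{43}$ is regular. If $E\le n^{1/2}$, it is calm.*

*Proof.* Some row has $\sum(|\nabla u|^2+T\Psi)\le E/M$. Put $D=\big||u|-m_0\big|$. By Eq. (8), the minimum of $D$ on this row is at most $C(E/TM\ell)^{1/4}$.

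As in the Modica–Mortola bound [13], use $|\nabla u|^2+TD^4/4\ge\sqrt T\,D^2|\nabla u|$ at both ends of each step. The total variation of $D^3$ on the row is then at most $CE/(M\sqrt T)$. Along the whole row, therefore,

$$D\le\Delta:=C\big[(En^{-53})^{1/4}+(En^{-47})^{1/3}\big]=o(1/n).$$

The steps of $u$ are at most $(E/M)^{1/2}\ll1/n$. So on this row $u$ stays within $\Delta$ of a single value $\kappa m_0$.

The cell has no large triangle, since $E<\beta$. Hence $\varphi$ lifts to a real field, and $u,v$ are the linear $\sigma,\xi$ of a real field $U$, with

$$U(x,y+2)-U(x,y)=(u+v)(x+1,y)-(u-v)(x,y+1).$$

By Cauchy–Schwarz, $U$ varies by at most $C(ME)^{1/2}$ along a column. The sum $\sum_Bu$ is half the difference of $U$ between the ends of $B$. It changes by at most $(\rho E)^{1/2}$ when $B$ moves one lattice step, which covers rows of the other parity and the edges of the cell. Since $(ME)^{1/2}/\rho=(En^{-53})^{1/2}$, every segment of the cell obeys

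$$|[u]_B-\kappa m_0|\le C\Delta.\tag{14}$$

As $|[\omega]_B|\le n^{-90}$, the cell is regular.

Now let $E\le n^{1/2}$, so that $\Delta=o(n^{-13})$.

*Condition 1.* In a box of side $2\rho$, the oscillation of $u$ is at most $C(E\Lambda)^{1/2}$. This is the discrete Sobolev inequality, equivalent to the logarithmic bound on the effective resistance of a planar grid. Combine it with Eq. (14), $|v|\le E^{1/2}$ and typicality.

*Condition 3.* The cell mean of $|u-\kappa m_0|+|v|$ is at most $C\Delta+C\rho(E/M\ell)^{1/2}=o(n^{-13})$. The monomials have Lipschitz constant $Cn^{3/2}$, so typicality gives the claim.

*Condition 2.* By Eq. (14), $\varphi-\kappa m_0x$ oscillates by $o(n^{-13}\ell)=o(n^{293})$ along each row. Between rows,

$$\varphi(x,y+2)-\varphi(x,y)=\tfrac12(\sigma+\xi)(x+1,y)-\tfrac12(\sigma-\xi)(x-1,y)+\xi(x,y+1).$$

On averaging over $x$, the terms in $\sigma$ telescope. Over the height of the cell, the row mean of $\varphi$ thus drifts by at most

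$$C\big[Mn^{-90}+(ME/\ell)^{1/2}+Mn^{1/2}/\ell\big]=O(n^{257}).\qquad∎$$

### C. The Landau function

Apply Eqs. (10) and (11) to a whole strip. For any random field,

$$\mathrm{Ent}(\varphi)-\Big\langle\sum S\Big\rangle\le N\big[\tfrac12\ln\pi-T\Phi_{\min}+CTn^{-87}\big]-c\langle\mathcal E\rangle.\tag{15}$$

Conversely, take the trial field $mx+\varphi^0$ with $m$ minimizing $\Phi$. By Eq. (9), it gives $N[\frac12\ln\pi-T\Phi_{\min}+O(T^2)]$ in a wide strip. Reducing this field modulo $2\pi/\sqrt T$ discards only the integer windings of its increments, whose entropy is negligible by the Gaussian tails.

Restoring $d\theta=\sqrt T\,d\varphi$ and setting $Q=2\sqrt T\,m$ gives Eq. (2), since $87/600>1/7$.

Next take the Gibbs measure of a large box with arbitrary boundary conditions. Overwriting its edge columns by rigid walls lowers the left side of Eq. (15) by at most a boundary term. Hence

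$$\langle\mathcal E\rangle\le CTn^{-87}N.\tag{16}$$

The mean excess per cell is $O(n^{-34})$. By Lemma 2, the fraction of irregular cells is $O(n^{-77})$, which is less than $T^{1/8}$. This proves the first claim of (b).

## IV. Peierls estimate for the commensurate and incommensurate regimes

### A. Reduction to columns

Take a strip whose width $L$ is a multiple of $2\ell$. Make it periodic in $y$, with period $H$ a multiple of $2M$. The walls are rigid, and their two angles are integrated over.

This measure is invariant under reflection in the rows $y=kM$. Given two opposite such rows, the two halves are independent, so the measure is reflection positive. The chessboard estimate [14] then states that, for events $A_k$ in distinct slabs $kM\le y\le(k+1)M$,

$$P\Big(\bigcap_kA_k\Big)\le\prod_kP(A_k^{\rm per})^{M/H}.\tag{17}$$

Here $A^{\rm per}$ repeats $A$ in every slab by successive reflections.

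Suppose all cells of $\Gamma$ are irregular, and let $\Gamma_k$ be those in slab $k$. *Mark* a cell of this slab if it belongs to $\Gamma_k$, if it is not calm, or if its upside-down image is not calm. Join marked cells into *clusters* when their indices differ by at most 3. Retain the clusters that meet $\Gamma_k$.

A cluster with extreme indices $j_1,j_2$ has the *core* $j_1\ell\le x\le(j_2+2)\ell$. Its *margins* are the adjacent bands of width $\ell$; there is no margin where the core touches a wall. A core and its margins form a *window*. Different windows have disjoint interiors.

Each margin lies in an unmarked cell. The same data $(\kappa,a)$ serve for both orientations of that cell, because condition 2 is reflection invariant and determines $\kappa$ when $m_0\neq0$.

A *label* lists the marked cells of the retained clusters, a reason for each mark, and $(\kappa,a)$ for each margin. It defines the event $A$ that these marked cells and the cells containing the margins have the listed properties, the cells of $\Gamma_k$ being irregular.

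### B. Removing the columns

**Lemma 3.** *For a label with $p$ marked cells,*

$$\limsup_{H\to\infty}\frac MH\ln P(A^{\rm per})\le-cn^{43}|\Gamma_k|-cn^{1/2}p,\tag{18}$$

*uniformly in $L$.*

*Proof.* We neglect terms $o(H)$. We may then cut the period open. We may also fix the wall angles, separately in the numerator and denominator of $P$, because turning a wall by $1/H$ changes the action by $O(\beta)$.

Let $\varphi$ have the Gibbs law conditioned on $A^{\rm per}$. In each window draw an independent field $\varphi^0$.

*(i) The exchange.* In a margin, write $\varphi=\psi+f$, with $\psi=\kappa m_0x+a$ and $|f|\le n^{293}$. This holds at all heights. Choose a smooth function $\alpha(x)$ equal to $0$ near the outer edge and to $\pi/2$ near the core, with $r$-th derivative $O(\ell^{-r})$. Define

$$\varphi'=\psi+f\cos\alpha+\kappa\varphi^0\sin\alpha,\qquad \varphi''=\psi+f\sin\alpha-\kappa\varphi^0\cos\alpha.\tag{19}$$

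In the cores set $\varphi'=m_0x+\varphi^0$ and $\varphi''=\varphi$. Outside the windows set $\varphi'=\varphi$.

On both sides of a core boundary, $\varphi'$ has the form $\pm(m_0x+\varphi^0)+\text{const}$. Going from left to right, reflect and rotate the angles of each piece so that the pieces match. These operations depend only on the label and preserve the action of each piece.

Now $\varphi'$ is a spin field on the whole strip, and $\varphi''$ is one on each window. Both have rigid walls. The retained marked cells have been moved into $\varphi''$.

*(ii) Entropy.* The map $(\varphi,\varphi^0)\mapsto(\varphi',\varphi'')$ preserves volume. Reduction modulo $2\pi/\sqrt T$ discards integers that vanish unless an increment of $\varphi^0$, or its value in a margin, exceeds $c/\sqrt T$. Their entropy is negligible, since $\ell\ll\beta$. By subadditivity,

$$\mathrm{Ent}(\varphi)+\mathrm{Ent}(\varphi^0)\le\mathrm{Ent}(\varphi')+\mathrm{Ent}(\varphi'').$$

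The logarithm of the restricted partition function equals $\mathrm{Ent}(\varphi)-\langle\sum S\rangle$. Use $\varphi'$ as a trial field for the unrestricted one, and apply Eq. (10) to $\varphi''$ and $\varphi^0$. Up to a negligible error per window site,

$$\ln P(A^{\rm per})\le\sum_{\rm windows}\Big\langle\big[\xi'^2+\xi''^2-\xi^2-(\xi^0)^2\big]+[e'-e]-v^2\Big\rangle,\tag{20}$$

where $v$ comes from the coupling of $\varphi''$. In the margins, large triangles of $\varphi''$ are negligible, so the linear formulas for $\sigma,\xi$ apply there.

*(iii) The first bracket.* It vanishes in the cores. In a margin $\psi$ drops out, and cross terms between $f$ and $\varphi^0$ average to zero. Write

$$\xi^2=\tfrac12(\varphi_0-\varphi_-)^2+\tfrac12(\varphi_0-\varphi_+)^2-\tfrac14(\varphi_+-\varphi_-)^2.$$

Let $F$ be $f$ or $\varphi^0$. Replacing $F$ by the pair $(F\cos\alpha,F\sin\alpha)$ increases the squared difference on a bond $ij$ by

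$$[1-\cos(\alpha_i-\alpha_j)]\,[F_i^2+F_j^2-(F_i-F_j)^2].$$

This is the lattice form of the IMS localization identity. After summing over bonds, the coefficient of $F_i^2$ is

$$\sum_\pm\Big\{1-\cos[\alpha(x\pm1)-\alpha(x)]-\tfrac14\big(1-\cos[\alpha(x\pm2)-\alpha(x)]\big)\Big\}.$$

The terms of order $\ell^{-2}$ and $\ell^{-3}$ cancel, so this is $O(\ell^{-4})$. By conditions 1 and 2, a margin contributes at most

$$CM\ell\,(n\ell^{-2}+n^{586}\ell^{-4})=O(n^{42})$$

per slab.

*(iv) The second bracket in a margin.* Up to errors $O((|f|+|\varphi^0|)/\ell)$,

$$\sigma'-\kappa m_0=(\sigma-\kappa m_0)\cos\alpha+\kappa\sigma^0\sin\alpha,\qquad \xi'=\xi\cos\alpha+\kappa\xi^0\sin\alpha.$$

These errors change the mean of $V$ by $O(n^{3/2-13})$.

Averaging $V(\sigma',\xi')$ over $\varphi^0$ leaves a quartic polynomial in $(\sigma-\kappa m_0,\xi)$. Its coefficients vary by $O(\rho/\ell)$ on a segment. Condition 3 lets us replace its monomials by $\mu_{ij}$, with mean error $O(n^{-11})$. Because $\cos^2\alpha+\sin^2\alpha=1$, the result is $\Phi_{\min}+O(1/\ell)$.

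The same argument applies to $V(\sigma,\xi)$. By Eq. (5), a margin thus contributes $O(TM\ell\,n^{-11})=O(n^{42})$ per slab.

*(v) The cores.* There $\langle e'\rangle=T\Phi_{\min}+O(T/\ell)$, by Eq. (9). Apply Lemma 1 to $\varphi''$, which equals $\varphi$ in the core. The remaining terms of Eq. (20) are then at most $-c\langle\mathcal E(\text{cores})\rangle$, plus $O(n^{-34}p)$ per slab.

By Lemma 2, each cell of $\Gamma_k$ has mean excess at least $n^{43}/2$ in every slab. Every other marked cell fails to be calm in at least every second slab, and has mean excess at least $n^{1/2}/2$ there. Cells overlap a bounded number of times.

There are at most $2|\Gamma_k|$ margins, so their cost $O(n^{42}|\Gamma_k|)$ is absorbed. This proves Eq. (18). ∎

### C. Chiral order

A cluster of $p$ marked cells through a given cell can be chosen, with its reasons, in at most $C^p$ ways. Its margin data can be chosen in at most $C\beta$ ways. Summing Eqs. (17) and (18) over labels gives

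$$\limsup_{H\to\infty}P(\text{all cells of }\Gamma\text{ are irregular})\le\big(C\beta\,e^{-cn^{43}}\big)^{|\Gamma|}.$$

Let $H\to\infty$ and then $L\to\infty$ along subsequences, keeping the origin at the center. Local densities are uniformly bounded, so the probabilities of local events converge. The limit is a Gibbs state $\mu$ invariant under $\theta\to-\theta$. It obeys Eq. (3), because $43/600>1/14$. This completes (b).

The usual count of contours now applies to Eq. (3). Almost surely the regular cells have a unique infinite component. A given cell lies outside it with probability at most $C\exp(-T^{-1/14})$.

In case (c), $Q_0\ge4\sqrt T/n$. Adjacent regular cells share a segment and so have the same sign. The sign of the infinite component is a tail variable, equal to $\pm$ with probability $1/2$ each. Conditioning $\mu$ on it gives the two Gibbs states of (c). ∎

We collect the consequences.

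1. Chiral order of amplitude $\sqrt T$ sets in at $\eta=1/2+T/4+o(T)$. The variational threshold $T=\eta^{-1}\ln2\eta$ of Ref. [2] has the same tangent, so that tangent is exact.

2. For $1/2<\eta\le1/2+T/4$, stripes that fill a finite fraction of the sample can only have pitch $o(\sqrt T)$. This holds for stripes of any width. Indeed, by Eqs. (8) and (16), $\sigma$ differs from row-wise white noise by a field of mean fourth power $O(n^{-87})$.

3. In this wedge the Landau function (2) has a single minimum, with curvature $T/4-\delta$. Reference [2] relates the horizontal rigidity to the inverse chiral susceptibility and finds it to vanish throughout the wedge. Measured with fields of order $T^{3/2}$, that inverse susceptibility is positive for $\delta<T/4$, to leading order in $T$.

## V. Conclusion

We have proved chiral long-range order in the incommensurate row model at positive temperature, and located its threshold and amplitude to leading order. On the commensurate side the result agrees with the homogeneous picture of Refs. [4–7] and excludes the striped state of Ref. [2] on the natural scale of the pitch.

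The theorem has three limits. It is asymptotic and gives no useful value of $T_0$, so it does not cover the temperatures used in simulations. It resolves neither pitches below $\sqrt T/n$ nor the critical region of width $O(T^2)$ predicted in Ref. [6]. It also does not establish algebraic spin correlations, or a positive rigidity under an infinitesimal twist at fixed $T$. Whether a thin paramagnetic region separates the (C) and (IC) phases remains open at this level of rigor.
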